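\documentclass[letterpaper,10pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Oo}{\mathcal{O}}
\newcommand{\Uu}{\mathcal{U}}
\newcommand{\Vv}{\mathcal{V}}
\newcommand{\Gg}{\mathcal{G}}
\newcommand{\Ff}{\mathcal{F}}
\newcommand{\Kk}{\mathcal{K}}
\newcommand{\Ss}{\mathcal{S}}
\newcommand{\FF}{\mathfrak{F}}
\newcommand{\Fr}{\mathrm{Fr}}
\DeclareMathOperator{\Ul}{Ul}
\DeclareMathOperator{\Cliff}{Cliff}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Pic}{Pic}
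\DeclareMathOperator{\rep}{rep}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\coker}{coker}

\begin{document}

\title{Ulrich sheaves on arbitrary varieties of minimal degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Ulrich sheaves on any variety of minimal degree, smooth or singular and in any characteristic, are identified with the representations of an explicit quiver with relations. We also prove a converse. Among normal and linearly normal varieties, those of minimal degree are the only ones with a finite-dimensional generalized Clifford algebra. In positive characteristic they are the only ones whose set of stable Ulrich sheaves is finite and nonempty.
\end{abstract}

\maketitle

\section{Introduction}

Among the arithmetically Cohen--Macaulay sheaves on a projective variety, the Ulrich sheaves are those with as many generators as their rank allows. Eisenbud and Schreyer \cite{ES} asked whether every variety carries one. Anghel \cite{An} has recently found smooth complex surfaces that do not, while Pine \cite{Pi} has shown that all smooth surfaces in positive characteristic do. Even when Ulrich sheaves exist, it is rarely possible to describe all of them.

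Aprodu, Huh, Malaspina and Pons-Llopis \cite{AHMP} treated the smooth complex varieties of minimal degree. Their main theorem says that a bundle on a smooth rational normal scroll $S$ is Ulrich exactly when it is filtered by sums of certain twists $U_i$ of the bundles $\Omega^i_{S|\PP^1}$, and that the $U_i$ are stable. This determines the Ulrich bundles up to $S$-equivalence. The isomorphism classes were described for smooth surface scrolls by Faenzi and Malaspina \cite{FM}, using Kronecker quivers, and for quadrics by Buchweitz, Eisenbud and Herzog \cite{BEH}, using Clifford algebras. Ulrich bundles on smooth scrolls with additional vanishing are studied in \cite{Mal}. In the singular case, the Cohen--Macaulay representation type is determined in \cite{FP}. Moreover, Kobayashi and Takahashi \cite{KT} showed that the Ulrich modules over a local ring of minimal multiplicity have a syzygy of the residue field as a projective generator. This gives an abstract finiteness statement, but it does not list the stable objects or their extensions.

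In this article we remove the assumptions on smoothness and on the characteristic, and we classify up to isomorphism. The main result is that the category of Ulrich sheaves on \emph{any} variety of minimal degree is the category of representations of an explicit quiver with relations; see Definition \ref{quiver} and Theorem \ref{main}. For a smooth scroll the quiver is acyclic and has no relations, so the indecomposable bundles are governed by a root system. For a singular variety there are oriented cycles, and the ordered filtration of \cite{AHMP} need not exist. The stable sheaves are nevertheless just the cones over the stable bundles of the smooth base. As a consequence we list the varieties of minimal degree of finite, tame and wild Ulrich type; see Corollary \ref{type}.

We then ask whether such a finite description exists on any other variety. Ulrich sheaves are the finite-dimensional modules over a generalized Clifford algebra. For a normal and linearly normal variety $X$, we prove that this algebra is finite-dimensional if and only if $X$ has minimal degree. Its dimension is then $(\deg X)^{\dim X+1}$, as in the classical case of quadrics. In positive characteristic, minimal degree is also equivalent to having finitely many, and at least one, stable Ulrich sheaves; see Theorem \ref{converse}. We do not know whether this last equivalence holds in characteristic zero.

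Section \ref{sec2} introduces the Clifford algebra and a syzygy functor $\Sigma$, and deals with the Veronese surface and the smooth quadrics. In Section \ref{sec3} we construct all Ulrich bundles on a smooth scroll by gluing, and we compute $\Sigma$. In Section \ref{sec4} we show that $\Sigma$ controls the passage to cones and deduce the main theorem. Section \ref{sec5} contains the converse.

\section{Preliminaries}\label{sec2}

We work over an algebraically closed field $k$ of any characteristic. Varieties are integral, projective and of positive dimension. Let $X\subset\PP^{d+e}$ be a variety of dimension $d$ with homogeneous coordinate ring $R$. Choose coordinates $x_0,\dots,x_d,y_1,\dots,y_e$ such that the $x_i$ have no common zero on $X$. They define a finite morphism $\rho:X\to\PP^d$. Put $P=k[x_0,\dots,x_d]$.

\begin{definition}
A coherent sheaf $\Uu$ on $X$ is \emph{Ulrich} if $H^\bullet(\Uu(-j))=0$ for $1\le j\le d$. We write $\Ul(X)$ for the category of these sheaves, including the zero sheaf.
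\end{definition}

This agrees with the usual definition by \cite[Proposition 2.1]{ES}. We need the following version of that result for complexes.

\begin{lemma}\label{triv}
Let $K\in D_{\mathrm{qc}}(X)$ satisfy $R\Gamma(K(-j))=0$ for $1\le j\le d$. Then $\rho_*\mathcal H^q(K)\cong H^q(X,K)\otimes\Oo_{\PP^d}$ for all $q$.
\end{lemma}

\begin{proof}
The cone of $R\Gamma(K)\otimes\Oo_{\PP^d}\to\rho_*K$ is right orthogonal to $\Oo,\Oo(1),\dots,\Oo(d)$, so it is zero \cite{Bei}. Now use the exactness of $\rho_*$.
\end{proof}

Thus $\Uu$ is Ulrich if and only if $\rho_*\Uu$ is trivial, and then $h^0(\Uu)=\deg X\cdot\rank\Uu$. It follows that $\Ul(X)$ is closed under kernels, cokernels and extensions, and that its objects have finite length in it. A subsheaf of a trivial bundle with the same reduced Hilbert polynomial is trivial. Hence the simple objects of $\Ul(X)$ are the stable Ulrich sheaves. The functor $\Gamma_*$ identifies $\Ul(X)$ with the category of \emph{Ulrich modules}, that is, of finitely generated graded $R$-modules $M$ for which $P\otimes M_0\to M$ is bijective.

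\begin{definition}
Take noncommuting variables $z_{ij}$, where $0\le i\le d$ and $1\le j\le e$, and put $Y_j=\sum_i z_{ij}x_i$ with the $x_i$ central. The \emph{Clifford algebra} $\Cliff(X)$, relative to $\rho$, is the quotient of $k\langle z_{ij}\rangle$ by the coefficients of all monomials in $x$ in the expressions $[Y_j,Y_l]$ and $f(x,Y)$. Here $f$ runs over generators of the ideal of $X$.
\end{definition}

This is a concrete form of the construction of Krashen and Lieblich \cite{KL}. A $\Cliff(X)$-module structure on a vector space $W$, of any dimension, is the same as a graded $R$-module structure on $P\otimes W$ extending the action of $P$. In particular $\Ul(X)$ is equivalent to the category of finite-dimensional $\Cliff(X)$-modules.

The variety $X$ has \emph{minimal degree} if it is nondegenerate and $\deg X=e+1$. By the theorem of del Pezzo and Bertini \cite{EH}, it is then a cone, with possibly empty vertex, over a smooth rational normal scroll, a smooth quadric or the Veronese surface. We count lines and rational normal curves as scrolls. The ring $R$ is Cohen--Macaulay, so $R\cong P\oplus P(-1)^{e}$ as a $P$-module. For $\Uu\in\Ul(X)$ define $\Sigma\Uu$ by the evaluation sequence
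\begin{equation}\label{eval}
0\to(\Sigma\Uu)(-1)\to H^0(\Uu)\otimes\Oo_X\to\Uu\to0.
\end{equation}
The next lemma is the graded form of a known fact; see \cite{KT}.

\begin{lemma}\label{sigma}
If $X$ has minimal degree, then $\Sigma$ is an exact endofunctor of $\Ul(X)$ which multiplies ranks by $e$.
\end{lemma}

\begin{proof}
Let $M=\Gamma_*\Uu$. The map $R\otimes M_0\to M$ is bijective on $P\otimes M_0$, so its kernel is isomorphic to $P(-1)^e\otimes M_0$ over $P$. Exactness follows from that of $H^0$ on $\Ul(X)$.
\end{proof}

\begin{example}\label{ver}
Let $X=(\PP^2,\Oo(2))$ and $\Uu\in\Ul(X)$. As observed in \cite{AHMP}, only the middle column of the Beilinson spectral sequence of $\Uu\otimes\Oo_{\PP^2}(-2)$ can be nonzero. So $\Uu$ is a sum of copies of the Ulrich bundle $\Omega^1_{\PP^2}(3)$, whose endomorphisms are scalars. Hence $\Ul(X)$ is equivalent to the category of finite-dimensional vector spaces, and $\Sigma\cong k^3\otimes-$ by Lemma \ref{sigma}.
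\end{example}

\begin{example}\label{qua}
Let $X$ be a smooth quadric. By \cite{BEH} the category $\Ul(X)$ is semisimple. If $d$ is odd it has one simple object, the spinor bundle, which is fixed by $\Sigma$. If $d$ is even it has two, and $\Sigma$ interchanges them.
\end{example}

\section{Classification on smooth rational normal scrolls}\label{sec3}

Let $E=\bigoplus_{i=0}^n\Oo_{\PP^1}(a_i)$ with $n\ge0$ and all $a_i>0$. Let $S=S(a_0,\dots,a_n)=\PP(E)$ be the associated scroll, of dimension $n+1$ and degree $c=\sum a_i$. Denote by $\pi:S\to\PP^1$ the projection, by $F$ a fibre and by $H$ the hyperplane class, so that $\pi_*\Oo_S(H)=E$. Put
\[
U_i=\Omega^i_{S|\PP^1}\bigl((i+1)H-F\bigr),\qquad V_l=H^0\bigl(\PP^1,(\wedge^lE)(-2)\bigr)
\]
for $0\le i\le n$ and $1\le l\le n+1$, and put $U_{-1}=U_{n+1}=0$. Then
\[
\dim V_l=c\binom n{l-1}-\binom{n+1}l .
\]
The relative Koszul complex splits into the exact sequences
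\begin{equation}\label{kos}
0\to U_{i+1}(-H)\to\pi^*\bigl((\wedge^{i+1}E)(-1)\bigr)\to U_i\to0,\qquad -1\le i\le n.
\end{equation}
The Koszul differential is contraction on the left with $\pi^*E\to\Oo_S(H)$. It commutes with contraction on the right with a local section $\xi$ of $\wedge^lE^\vee$. So $\xi$ defines a morphism $\iota(\xi)$ from the $i$-th sequence \eqref{kos} to the $(i-l)$-th. By the computation of $\Ext^\bullet(\Omega^i(i),\Omega^j(j))$ on $\PP^n$ in \cite{Bei} and base change, $\iota$ induces an isomorphism
\begin{equation}\label{rhom}
\wedge^{i-j}E^\vee\cong R\pi_*\mathcal Hom(U_i,U_j),\qquad 0\le i,j\le n,
\end{equation}
where the left side is zero for $i<j$.

Over $\mathbb C$ the following lemma is essentially the main theorem of \cite{AHMP}. We include a relative version of their argument, which works over $k$.

\begin{lemma}\label{simple}
The simple objects of $\Ul(S)$ are $U_0,\dots,U_n$. We have $\Hom(U_i,U_i)=k$, and $\Ext^1(U_i,U_j)=H^1(\wedge^{i-j}E^\vee)=V_{i-j}^*$ for $i>j$. All other groups $\Ext^q(U_i,U_j)$, $q\geq 0$, vanish.
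\end{lemma}

\begin{proof}
The Ext groups are given by \eqref{rhom}, the ampleness of $E$ and Serre duality. For $1\le j\le n+1$, Bott's formula shows that $R\pi_*U_i(-jH)$ is $\Oo_{\PP^1}(-1)[-i]$ if $j=i+1$ and is zero otherwise. Hence $U_i$ is Ulrich.

Let $\Uu\in\Ul(S)$. The Leray spectral sequence of $\pi$ degenerates. So for $0\le i\le n$ the sheaves $R^q\pi_*\Uu(-(i+1)H)$ have no cohomology, and they are therefore sums of copies of $\Oo_{\PP^1}(-1)$. Consider the relative Beilinson spectral sequence \cite{Or}
\[
E_1^{-i,q}=\pi^*R^q\pi_*\Uu(-(i+1)H)\otimes\Omega^i_{S|\PP^1}((i+1)H)\ \Longrightarrow\ \Uu .
\]
The term $E_1^{-i,q}$ is a sum of copies of $U_i$. All differentials vanish, because $\Hom(U_i,U_j)=0$ for $i\ne j$. Thus $\Uu$ is an iterated extension of the $U_i$, and every simple object is one of them. Finally, $U_i$ has a simple subobject $U_j$. This forces $j=i$, so $U_i$ is simple.
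\end{proof}

Let $Q$ be the quiver with vertices $0,\dots,n$ and with $\dim V_l$ arrows from $i$ to $i-l$. An object $M$ of $\rep Q$ consists of finite-dimensional spaces $M_0,\dots,M_n$ and maps
\[
\alpha_v:M_i\to M_{i-l}\qquad(v\in V_l,\ 1\le l\le i\le n)
\]
depending linearly on $v$.

Let $\PP^1=D_0\cup D_\infty$ be the standard affine cover. Choose a basis $\{v\}$ of each $V_l$, and sections $\xi_v\in\Gamma(D_0\cap D_\infty,\wedge^lE^\vee)$ whose \v Cech classes form the dual basis. For $M\in\rep Q$, let $\Psi(M)$ be the bundle on $S$ obtained by gluing the restrictions of $\bigoplus_iM_i\otimes U_i$ to $\pi^{-1}D_0$ and $\pi^{-1}D_\infty$ along the unipotent automorphism
\begin{equation}\label{glue}
1+\sum_v\alpha_v\otimes\iota(\xi_v).
\end{equation}
The sum runs over all the chosen basis vectors. Since there are only two charts, there is no cocycle condition.

\begin{theorem}\label{smooth}
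The functor $\Psi$ is an equivalence $\rep Q\to\Ul(S)$.
\end{theorem}

\begin{proof}
The functor is exact and sends the simple representation $k_i$ at the vertex $i$ to $U_i$. So it takes values in $\Ul(S)$. For $i>j$ it sends the extension $\lambda\in V_{i-j}^*=\Ext^1_Q(k_i,k_j)$ to the extension with cocycle $\sum_v\lambda(v)\xi_v$. By Lemma \ref{simple}, the maps $\Ext^q_Q(k_i,k_j)\to\Ext^q_S(U_i,U_j)$ are therefore bijective for all $i,j,q$.

By induction on length and the five lemma, the same holds for any two representations. Hence $\Psi$ is fully faithful and its essential image is closed under extensions. This image contains all simple objects, so it is $\Ul(S)$.
\end{proof}

\begin{remark}
By Kac's theorem \cite{Kac}, there is an indecomposable Ulrich bundle with graded object $\bigoplus U_i^{\oplus b_i}$ if and only if $(b_0,\dots,b_n)$ is a positive root of $Q$. It is unique if and only if the root is real.
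\end{remark}

We now compute $\Sigma$. Given $M\in\rep Q$, adjoin the space
\[
M_{-1}=\bigoplus_{i=0}^nV_{i+1}\otimes M_i ,
\]
and put $\alpha_v(u)=v\otimes u\in M_{-1}$ for $v\in V_{i+1}$ and $u\in M_i$. Let $sM$ be the representation with $(sM)_i=M_{i-1}$ for $0\le i\le n$, and with the maps $\alpha_v$ between these spaces. This defines an exact endofunctor $s$ of $\rep Q$.

\begin{proposition}\label{shift}
There is an isomorphism of functors $\Sigma\circ\Psi\cong\Psi\circ s$.
\end{proposition}

\begin{proof}
Let $\Gg(M)$ be the bundle on $\PP^1$ obtained from $\bigoplus_{i=-1}^nM_i\otimes(\wedge^{i+1}E)(-1)$ by the gluing \eqref{glue}, which now includes the maps to $M_{-1}$. Tensor the $i$-th sequence \eqref{kos} with $M_i$, sum over $i$ and glue. We obtain an exact sequence, natural in $M$,
\begin{equation}\label{glued}
0\to\Psi(sM)(-H)\to\pi^*\Gg(M)\to\Psi(M)\to0.
\end{equation}

We claim that $\Gg(M)(-1)$ has no cohomology. As $\Gg$ is exact, we may assume that $M=k_i$. Then $\Gg(M)(-1)$ is the extension
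\[
0\to V_{i+1}\otimes\Oo_{\PP^1}(-2)\to\Gg(M)(-1)\to(\wedge^{i+1}E)(-2)\to0
\]
with cocycle $\sum_v v\otimes\xi_v$. The left term has only $H^1$, the right term has only $H^0$, and both groups are $V_{i+1}$. By the choice of the $\xi_v$, the connecting map is the identity up to sign. This proves the claim.

Hence $\Gg(M)$ is trivial. Since $\Psi(sM)$ is Ulrich, the left term of \eqref{glued} has no cohomology. So $H^0(\Gg(M))\cong H^0(\Psi(M))$, and \eqref{glued} is the evaluation sequence \eqref{eval} of $\Psi(M)$.
\end{proof}

\section{Classification on cones}\label{sec4}

Let $X_0$ be a variety of minimal degree with coordinate ring $R$. Let $X$ be the cone over $X_0$ with vertex $\PP^{m-1}$, where $m\ge0$. Its coordinate ring is $R[t]=R[t_1,\dots,t_m]$, and it also has minimal degree. For $\Uu\in\Ul(X_0)$, the \emph{cone} $\widehat\Uu\in\Ul(X)$ is the sheaf associated with $(\Gamma_*\Uu)[t]$.

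\begin{proposition}\label{cone}
The category $\Ul(X)$ is equivalent to the category of pairs $(\Uu,\theta)$, where $\Uu\in\Ul(X_0)$ and $\theta$ is a family of morphisms $\theta_\tau:\Sigma\Uu\to\Uu$, linear in $\tau\in k^m$, such that
\[
\theta_\tau\circ\Sigma\theta_\tau=0\qquad\text{for all }\tau .
\]
The pair $(\Uu,0)$ corresponds to $\widehat\Uu$. The simple objects are the pairs $(\Uu,0)$ with $\Uu$ simple.
\end{proposition}

\begin{proof}
Call a complex of graded free modules \emph{linear} if it lies in homological degrees $j\ge0$ and its $j$-th term is generated by a finite-dimensional space $W_j$ placed in degree $j$. Chain maps between linear complexes are constant matrices, and there are no nonzero homotopies. By Lemma \ref{sigma}, the module of an Ulrich sheaf $\Uu$ on a variety of minimal degree has a linear resolution, with $W_j=H^0(\Sigma^j\Uu)$. So both $\Ul(X_0)$ and $\Ul(X)$ are equivalent to the categories formed by these resolutions.

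The differential of a linear complex over $R[t]$ has the form $\partial+\sum_a t_a\delta_a$, where $\partial$ has entries in $R_1$ and the maps $\delta_a:W_{j+1}\to W_j$ are constant. Put $\delta_\tau=\sum_a\tau_a\delta_a$. The square of the differential vanishes if and only if
\begin{equation}\label{mc}
\partial^2=0,\qquad\partial\delta_\tau+\delta_\tau\partial=0,\qquad\delta_\tau^2=0\qquad\text{for all }\tau .
\end{equation}

Such a complex resolves an Ulrich $R[t]$-module if and only if its reduction modulo $(t)$ resolves an Ulrich $R$-module. Indeed, an Ulrich $R[t]$-module is free over $P[t]$, which gives one direction. For the other, restore the variables $t_a$ one at a time. The long exact homology sequence shows that $t_a$ is surjective on the higher homology, which then vanishes by Nakayama's lemma, and that $t_a$ is injective on $H_0$. Thus $t_1,\dots,t_m$ is a regular sequence on $H_0$, with quotient $P\otimes W_0$. Therefore $H_0=P[t]\otimes W_0$.

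Now let $\partial$ be the resolution of $\Uu\in\Ul(X_0)$. Deleting its $0$-th term and shifting gives the resolution of $\Sigma\Uu$. So the maps $\delta_\tau$ that anticommute with $\partial$ correspond bijectively to the morphisms $\theta_\tau:\Sigma\Uu\to\Uu$, by the rule
\[
\delta_\tau|_{W_{j+1}}=(-1)^jH^0(\Sigma^j\theta_\tau).
\]
On $W_{j+2}$ we have $\delta_\tau^2=-H^0(\Sigma^j(\theta_\tau\circ\Sigma\theta_\tau))$. Hence the last condition in \eqref{mc} is $\theta_\tau\circ\Sigma\theta_\tau=0$. A chain map over $R[t]$ is a family of constant matrices commuting with $\partial$ and with all $\delta_\tau$, that is, a morphism of pairs. This proves the equivalence, and $\theta=0$ visibly gives $\widehat\Uu$.

Finally, let $(\Uu,\theta)$ be simple. The sum of the images of the $\theta_\tau$ is a subobject, so it equals $\Uu$ unless $\theta=0$. If it equals $\Uu$, then by the exactness of $\Sigma$ the sheaf $\Uu$ is the sum of the images of the morphisms
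\[
\theta_{\tau_0}\circ\Sigma\theta_{\tau_1}\circ\dots\circ\Sigma^m\theta_{\tau_m},\qquad \tau_0,\dots,\tau_m\in k^m.
\]
This expression is multilinear and vanishes when two adjacent arguments agree. It is therefore alternating in $m+1$ vectors of $k^m$, and so it is zero. Hence $\theta=0$, and the last assertion follows.
\end{proof}

\begin{definition}\label{quiver}
Let $S$ be a smooth scroll as in Section \ref{sec3}, and let $m\geq0$. An object of the category $\mathcal R(S,m)$ consists of finite-dimensional spaces $M_0,\dots,M_n$ and maps
\begin{align*}
\alpha_v&:M_i\to M_{i-l}&&(v\in V_l,\ 1\le l\le i\le n),\\
\beta_\tau&:M_i\to M_{i+1}&&(\tau\in k^m,\ 0\le i<n),\\
\gamma_{\tau,w}&:M_n\to M_0&&(\tau\in k^m,\ w\in V_{n+1}),
\end{align*}
linear in each subscript. For $n\ge1$ we impose, for all $\tau$ and $w$, the relations
\begin{itemize}
\item[(R1)] $\beta_\tau\alpha_v=\alpha_v\beta_\tau$ on $M_i$, for $v\in V_l$ and $l\le i<n$;
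\item[(R2)] $\beta_\tau\beta_\tau=0$, \ $\beta_\tau\gamma_{\tau,w}=0$ \ and \ $\gamma_{\tau,w}\beta_\tau=0$;
\item[(R3)] $\beta_\tau\alpha_v\beta_\tau=0$ on $M_{n-1}$, for $v\in V_n$.
\end{itemize}
For $n=0$ only the maps $\gamma$ occur, and the relations are $\gamma_{\tau,w}\gamma_{\tau,w'}=0$ for all $\tau,w,w'$. Morphisms are morphisms of quiver representations.
\end{definition}

Up to equivalence, $\mathcal R(S,m)$ depends only on the integers $n$, $c$ and $m$.

\begin{theorem}\label{main}
Let $X$ be any variety of minimal degree, written as the cone with vertex $\PP^{m-1}$, $m\ge 0$, over a smooth variety $X_0$ of minimal degree. Put
\[
S=\begin{cases}
X_0&\text{if $X_0$ is a scroll,}\\
S(4)&\text{if $X_0$ is the Veronese surface,}\\
S(2)&\text{if $X_0$ is a quadric of odd dimension,}\\
S(1,1)&\text{if $X_0$ is a quadric of even dimension.}
\end{cases}
\]
Then $\Ul(X)$ is equivalent to $\mathcal R(S,m)$. The stable Ulrich sheaves on $X$ are the cones over $U_0,\dots,U_n$, over $\Omega^1_{\PP^2}(3)$, or over the spinor bundles, respectively. The numbers $\dim M_i$ are their Jordan--H\"older multiplicities.
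\end{theorem}

\begin{proof}
By Proposition \ref{cone}, the category $\Ul(X)$ depends only on $m$ and on the pair $(\Ul(X_0),\Sigma)$. By Theorem \ref{smooth} and Proposition \ref{shift}, the pair $(\Ul(S),\Sigma)$ is equivalent to $(\rep Q,s)$. For $S(c)$ this is the category of vector spaces with the functor $k^{c-1}\otimes-$. For $S(1,1)$ it is the category of pairs of vector spaces with the functor interchanging them. So Examples \ref{ver} and \ref{qua} give $(\Ul(X_0),\Sigma)\simeq(\rep Q,s)$ in every case. The assertions on stable sheaves and multiplicities now follow from Proposition \ref{cone}. It remains to describe the families $\theta_\tau:sM\to M$ with $\theta_\tau\circ s\theta_\tau=0$.

For $M,M'\in\rep Q$, a morphism $\theta:sM'\to M$ consists of maps $M'_{i-1}\to M_i$ for $0\le i\le n$. Write $\beta$ for those with $i\ge1$, and put $\gamma_w(u)=\theta(w\otimes u)$ for $w\in V_{n+1}$ and $u\in M'_n$. Compatibility with the arrows ending at the vertex $0$ reads
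\begin{equation}\label{forced}
\theta(v\otimes u)=\alpha_v\beta(u)\qquad(v\in V_{j+1},\ u\in M'_j,\ 0\le j<n),
\end{equation}
and this merely defines $\theta$ on the remaining summands of $M'_{-1}$. Compatibility with the other arrows is (R1). Thus a morphism $sM'\to M$ is the same as a choice of components $\beta$ and $\gamma$ satisfying (R1).

In particular, $\theta_\tau\circ s\theta_\tau:s(sM)\to M$ vanishes if and only if its components of these two kinds do. Its components of type $\gamma$ are the maps $\gamma_{\tau,w}\theta_\tau$ on $M_{n-1}$. They give the relations $\gamma_{\tau,w}\beta_\tau=0$ if $n\ge1$, and $\gamma_{\tau,w}\gamma_{\tau,w'}=0$ if $n=0$.

Its components of type $\beta$ are the maps $\beta_\tau\theta_\tau:M_{i-2}\to M_i$ for $1\le i\le n$. For $i\ge2$ they give $\beta_\tau\beta_\tau=0$. For $i=1$, the summand $V_{n+1}\otimes M_n$ of $M_{-1}$ gives $\beta_\tau\gamma_{\tau,w}=0$. By \eqref{forced}, the summand $V_{j+1}\otimes M_j$ with $j<n$ gives $\beta_\tau\alpha_v\beta_\tau=0$ on $M_j$. For $j=n-1$ this is (R3). For $j\le n-2$ it is redundant, since (R1) gives $\beta_\tau\alpha_v\beta_\tau=\alpha_v\beta_\tau\beta_\tau$. We have obtained exactly the relations of Definition \ref{quiver}.
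\end{proof}

\begin{remark}
On a smooth scroll all arrows lower the index, and the subrepresentations $M_0\oplus\dots\oplus M_i$ give the filtration of \cite{AHMP}. On a singular scroll with $n\ge1$, the arrows $\beta$ give nonsplit extensions
\[
0\to\widehat U_{i+1}\to\Uu\to\widehat U_i\to0.
\]
Such a sheaf $\Uu$ has no filtration in that order.
\end{remark}

\begin{corollary}\label{type}
Let $X$ have minimal degree.
\begin{itemize}
\item[(i)] $\Ul(X)$ has finitely many indecomposable objects if and only if $X$ is a linear space, a rational normal curve, the Veronese surface, $S(1,2)$, or a quadric with at most one singular point.
\item[(ii)] $\Ul(X)$ is tame of infinite type if and only if $X$ is $S(1,3)$, $S(2,2)$, the two-dimensional cone over a twisted cubic, or a quadric whose singular locus is a line.
\end{itemize}
In all other cases $\Ul(X)$ is wild.
\end{corollary}

\begin{proof}
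If $n\ge2$, the arrows $\alpha$ from $2$ to $0$ form a Kronecker quiver with $\dim V_2\ge\binom{n+1}2\ge3$ arrows. If $n=1$, setting $\beta=0$ leaves a Kronecker quiver with $c-2+m(c-1)$ arrows. If $n=0$, the algebra modulo the square of its radical is given by $m(c-1)$ loops with all products zero. These quotients are wild as soon as there are three arrows.

The remaining cases are classical. For $n=0$ and $m(c-1)=0$ we get vector spaces. For $c=2$ and $m\le2$ we get modules or $\ZZ/2$-graded modules over the exterior algebra of $k^m$, of finite type for $m\le1$ and tame for $m=2$. For $(n,m)=(1,0)$ we get the quiver $A_2$ if $c=3$, and the tame Kronecker quiver if $c=4$. For $(n,c,m)=(0,3,1)$ we get the tame algebra $k[x,y]/(x,y)^2$.
\end{proof}

\begin{example}
Let $X$ be the cone with vertex a point over a smooth surface scroll of degree $c$. The quiver has one arrow $\beta:0\to1$. In the other direction it has $c-2$ arrows $\alpha$ and $c-1$ arrows $\gamma$. The nonzero paths are the two trivial ones and those of the shapes $\beta$, $\gamma$, $\alpha$, $\alpha\beta$, $\beta\alpha$, $\alpha\beta\alpha$. Their number is
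\[
2+1+(c-1)+3(c-2)+(c-2)^2=c^2.
\]
Both stable sheaves have $c$ independent sections, so this agrees with the value $\dim\Cliff(X)=c^4$ found independently in Lemma \ref{dim} below.
\end{example}

\section{Characterization of minimal degree}\label{sec5}

We begin with the size of the Clifford algebra. The module $G$ in the next proof is the projective generator found in \cite{KT}.

\begin{lemma}\label{dim}
If $X$ has minimal degree, then $\dim\Cliff(X)=(\deg X)^{d+1}$.
\end{lemma}

\begin{proof}
The ring $R/(x_0,\dots,x_d)=k\oplus k(-1)^e$ is Koszul. Hence so is $R$, and the Betti numbers of $k$ over $R$ satisfy $\sum b_iz^i=(1+z)^{d+1}/(1-ez)$. Let $G$ be the $(d+1)$-st syzygy module of $k$, twisted so that it is generated in degree $0$. It is maximal Cohen--Macaulay, and
\[
\dim G_0=b_{d+1}=(e+1)^{d+1},\qquad\rank G=b_d-b_{d-1}+\dots\pm b_0=(e+1)^d .
\]
So $G$ is free over $P$ of rank $\dim G_0$, and it is an Ulrich module.

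Let $W$ be any $\Cliff(X)$-module and put $M=P\otimes W$. There are natural isomorphisms
\[
\Hom_R(G,M)_0\cong\Ext_R^{d+1}(k,M)_{-d-1}\cong\Hom_R(k,M/(x)M)_0=W.
\]
The first holds because $M_{-1}=0$, and the second because $x_0,\dots,x_d$ is a regular sequence on $M$. Thus $G_0$ represents the forgetful functor on $\Cliff(X)$-modules, and $G_0\cong\Cliff(X)$.
\end{proof}

From now on $X$ is normal. By the theorems of Bertini and Seidenberg, successive general hyperplane sections
\[
X=X_d\supset\dots\supset X_2=Y\supset X_1=C
\]
are normal varieties. The genus $g$ of the smooth curve $C$ is the \emph{sectional genus}. It is determined by the Hilbert polynomial of $X$. The next lemma belongs to classical adjunction theory (compare \cite{Fu}). We prove it because we need it for singular varieties in all characteristics.

\begin{lemma}\label{adj}
Let $X$ be normal and embedded by a complete linear system. If $g=0$, then $X$ has minimal degree. If $g=1$, then one of the following holds:
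\begin{itemize}
\item[(i)] $X$ contains infinitely many linear spaces of dimension $d-1$;
\item[(ii)] $X$ is a cubic hypersurface;
\item[(iii)] $X$ is a complete intersection of two quadrics;
\item[(iv)] $Y$ is a projectively normal surface of degree at least $5$, with canonical singularities and $\omega_Y\cong\Oo_Y(-1)$.
\end{itemize}
\end{lemma}

\begin{proof}
We may assume that $d\ge2$. Let $\widetilde Y$ be the minimal resolution of $Y$, with canonical class $K$ and hyperplane class $H$. Then $(K+H)\cdot H=2g-2\le0$.

If $K+H$ is nef, then $g=1$, and $K+H\equiv0$ by the Hodge index theorem. Thus $-K$ is nef and big, $\widetilde Y$ is rational, and $K\sim-H$. So $Y$ has canonical singularities and $\omega_Y\cong\Oo_Y(-1)$.

If $K+H$ is not nef, it is negative on a $K$-negative extremal ray. This ray is not spanned by a $(-1)$-curve, because the resolution is minimal. Hence either $\widetilde Y=\PP^2$ and $g=0$, or $\widetilde Y$ is a $\PP^1$-bundle over a curve of genus $g$ whose fibres have degree one.

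Suppose that $\widetilde Y$ is rational. Then $H^1(\Oo_Y)=0$. The section ring of $(C,\Oo_C(1))$ is generated in degree one, so $H^0(\Oo_Y(j))\to H^0(\Oo_C(j))$ is onto for all $j$. Therefore $H^1(\Oo_Y(j-1))$ injects into $H^1(\Oo_Y(j))$, and all these groups vanish. Inductively, for $i\ge3$ the group $H^1(\Oo_{X_i}(j-1))$ surjects onto $H^1(\Oo_{X_i}(j))$. These groups vanish for $j\ll0$ by normality, hence for all $j$. So the section rings of $Y$ and $C$ are quotients of that of $X$ by regular sequences of linear forms, and all three are generated in degree one. If $g=0$, then $C$ is a rational normal curve and $X$ has minimal degree. If $g=1$, then $C$ is an elliptic normal curve, and we get (ii), (iii) or (iv) according to the degree.

Otherwise $\widetilde Y$ is ruled over an elliptic curve, and exactly one line of $Y$ passes through a general point. For general $x\in X$, the directions of the lines of $X$ through $x$ then form a closed subset of $\PP^{d-1}$ that meets a general line in exactly one point. Such a subset contains a hyperplane. So $X$ contains a $\PP^{d-1}$ through $x$, and (i) holds.
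\end{proof}

Let $C$ be any smooth curve section of $X$. Since $\Ul(X)$ does not depend on $\rho$, we may choose $\rho$ so that $C=\rho^{-1}(\ell)$ for a line $\ell$. This shows that restriction is an exact functor $\Ul(X)\to\Ul(C)$ which preserves ranks. Let $\FF(C)$ be the set of isomorphism classes of bundles $\Vv$ on $C$ such that $\Vv(1)$ is a composition factor of $\Uu|_C$ for some $\Uu\in\Ul(X)$. Its members are stable and have no cohomology. If $X$ has finitely many stable Ulrich sheaves, then $\FF(C)$ is finite.

We use the well-known bundles (see \cite{Bea})
\[
\Ss_q=\sigma_*\Oo(q-1,2q-1,\dots,dq-1),
\]
where $\sigma:(\PP^1)^d\to\PP^d$ is the finite flat map given by multiplying binary linear forms. Write $h^\bullet$ for the total dimension of cohomology. The K\"unneth formula gives
\begin{equation}\label{kun}
\chi(\Ss_q(a))=\prod_{i=1}^d(iq+a),\qquad h^\bullet(\Ss_q(a))=\prod_{i=1}^d|iq+a| .
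\end{equation}
In characteristic $p>0$ let $\Fr$ be the absolute Frobenius morphism. The idea of producing Ulrich or asymptotically Ulrich sheaves as Frobenius direct images appears in the work of Ma \cite{Ma} and Pine \cite{Pi}. We follow its effect on a curve section.

\begin{lemma}\label{frob}
In characteristic $p>0$, if $\Vv\in\FF(C)$, then all Jordan--H\"older factors of $\Fr_*\Vv$ belong to $\FF(C)$.
\end{lemma}

\begin{proof}
For $\Uu\in\Ul(X)$ put $\Uu'=\Fr_*(\Uu\otimes\rho^*\Ss_p)$. By the projection formula and \eqref{kun},
\[
h^\bullet(\Uu'(-j))=h^0(\Uu)\,h^\bullet(\Ss_p(-jp))=0\qquad(1\le j\le d).
\]
So $\Uu'$ is Ulrich. After a change of coordinates on $\PP^d$, the map $\sigma$ sends $\PP^1\times\{\mathrm{point}\}$ isomorphically onto $\ell$. Restriction to this curve gives a surjection $\Ss_p\to\Oo_\ell(p-1)$. It induces a surjection $\Uu'\to\Fr_*(\Uu|_C(p-1))$, and hence a surjection
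\[
\Uu'|_C(-1)\to\Fr_*\bigl(\Uu|_C(-1)\bigr).
\]
The lemma follows, since $\Fr_*$ is exact and preserves the vanishing of cohomology.
\end{proof}

\begin{proposition}\label{infinite}
Let $X$ be a normal variety in characteristic $p>0$ with a nonzero Ulrich sheaf. If $g\ge1$, then $X$ has infinitely many stable Ulrich sheaves. If $g\ge2$, their ranks are unbounded.
\end{proposition}

\begin{proof}
The set $\FF(C)$ is nonempty. On a curve of genus at least $2$, the Frobenius direct image of a stable bundle is stable, by Sun's theorem \cite[Theorem 2.2]{Sun}. So for $g\ge2$, Lemma \ref{frob} gives members of $\FF(C)$ of unbounded rank. Each of them comes from a stable Ulrich sheaf of at least that rank.

Let $g=1$, so that $\FF(C)\subset\Pic^0(C)\setminus\{\Oo_C\}$. Embed $X$ by the complete linear system; this changes neither $g$ nor $\Ul(X)$. In each case of Lemma \ref{adj} we find a curve section $C$ with $\FF(C)$ infinite.

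\smallskip
\emph{Case} (i). Normalizing a curve in the Grassmannian gives a $\PP^{d-1}$-bundle $Z\to B$ over a smooth curve and a generically finite surjection $f:Z\to X$ that embeds the fibres linearly. Let $A$ be a line bundle on $B$ without cohomology, and let $\Gg$ be its pullback to $Z$ tensored with $f^*\Oo(1)$. Then $Rf_*\Gg$ satisfies the hypothesis of Lemma \ref{triv}, so $f_*\Gg$ is Ulrich.

A general linear space of codimension $d-1$ meets the general fibre in one point and misses the common intersection of the fibres. It therefore defines a section of $Z\to B$ which maps onto the curve section $C$, by a finite morphism $\phi:B\to C$. Restriction to this section gives a morphism $(f_*\Gg)|_C\to(\phi_*A)(1)$ in $\Ul(C)$. It is generically surjective, because $f$ is finite over the generic point of $C$. Its cokernel is a torsion Ulrich sheaf, so it is surjective.

For all but finitely many $L\in\Pic^0(C)$ we have $h^0(\phi^*L)=0$. Adding $g(B)-1$ general points to $\phi^*L$ gives a line bundle $A$ without cohomology, and $L\subset\phi_*A$. Hence $L\in\FF(C)$.

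\smallskip
\emph{Case} (ii). Let $f$ be the equation of $X$, and let $f_0$ be that of $C$ in a coordinate plane $\PP^2$. Let $L\in\Pic^0(C)$ be nontrivial, and let $\Kk$ be the kernel of the evaluation map $\Oo_C^3\to L(1)$. The rank two bundle $\Kk^\vee$ is globally generated and has $H^1(\Kk^\vee)=0$. So it has a nowhere vanishing section, and so does $\Kk^\vee\otimes L'$ for general $L'\in\Pic^0(C)$. This gives
\[
0\to L''(-1)\to\Kk\to L'\to0
\]
with $L'$ and $L''$ nontrivial of degree $0$.

Let $\Ff_1\supset\Ff_2\supset f_0\Oo(-3)^3$ be the preimages in $\Oo_{\PP^2}^3$ of $\Kk\supset L''(-1)\supset0$. Since $L(1)$ is Ulrich, $\Ff_1\cong\Oo(-1)^3$. Since $H^0(\Ff_2(1))=0$, the map $\Ff_1(1)\to L'(1)$ is again an evaluation map, and $\Ff_2\cong\Oo(-2)^3$. The three inclusions are linear matrices with $A_1A_2A_3=f_0I$ and $\coker A_1=L(1)$. Arranging them in a cyclic block matrix, we get a linear matrix $A$ with $A^3=f_0I$ whose cokernel has $L(1)$ as a summand.

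We now use the tensor construction of \cite{HUB}. Let $\zeta\in k$ satisfy $\zeta^2+\zeta+1=0$, and put $D=\operatorname{diag}(1,\zeta,\zeta^2)$. Write a term of $f-f_0$ as $\mu=\lambda_1\lambda_2\lambda_3$, where the linear form $\lambda_1$ vanishes on the plane. Let $N$ be the cyclic $3\times3$ matrix with entries $\lambda_i$, arranged so that $DN=\zeta ND$ and $N^3=\mu I$. Then $A'=A\otimes D+I\otimes N$ satisfies $A'^3=A^3\otimes I+\mu I$. On the plane, $N$ has a zero row, so there $\coker A'$ surjects onto $\coker A$. Repeating this for all terms gives a linear matrix with cube $fI$. Its cokernel is an Ulrich sheaf on $X$ that surjects onto $L(1)$. Hence $L\in\FF(C)$.

\smallskip
\emph{Case} (iii). Let $Z\neq Z'$ be quadrics containing $X$. They are integral, so they carry nonzero Ulrich sheaves $\Uu$ and $\Uu'$. Tensoring the linear resolution of $\Uu$ on $\PP^{d+2}$ with $\Uu'$ gives
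\[
0\to\Uu'(-1)^a\to\Uu'^{\,a}\to\Uu\otimes\Uu'\to0,
\]
which is exact because $\Uu'$ is torsion-free on $Z'$. So $\Uu\otimes\Uu'\in\Ul(X)$.

For each $A\in\Pic^2(C)$ with $A^2\not\cong\Oo_C(1)$ there is a smooth quadric surface through $C$ whose rulings cut out $A$ and $A^{-1}(1)$. It is a linear section of a quadric $Z\supset X$. Then $\Uu|_C$ is a sum of copies of these two line bundles. Fixing one such quadric as $Z'$ and varying $A$, we obtain infinitely many members of $\FF(C)$.

\smallskip
\emph{Case} (iv). A del Pezzo surface of degree at least $5$ with canonical singularities is globally $F$-regular, by Kawakami and Tanaka \cite{KaT}. In particular $Y$ is Frobenius split, so $\Fr:H^2(\omega_Y)\to H^2(\omega_Y^p)$ is injective. By Serre duality the image of a generator is a nonzero linear form $\lambda$ on $H^0(\Oo_Y(p-1))$.

Let $C=\{h=0\}$ be a smooth hyperplane section of $Y$. Frobenius acts on $H^1(\Oo_C)\cong H^2(\omega_Y)$ as $h^{p-1}\Fr$. So $C$ is ordinary if and only if $\lambda(h^{p-1})\ne0$. The powers $h^{p-1}$ span $H^0(\Oo_Y(p-1))$, since $Y$ is projectively normal and $(p-1)!\neq0$ in $k$. Hence a general $C$ is ordinary.

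If $L\in\FF(C)$ and $A^p\cong L$, adjunction gives a nonzero map $A\to\Fr_*L$. So $A\in\FF(C)$ by Lemma \ref{frob}. On an ordinary elliptic curve every $L$ has $p$ distinct $p$-th roots. A nonempty set closed under taking all of them is infinite.
\end{proof}

\begin{lemma}\label{nonzero}
In characteristic $p>0$, the algebra $\Cliff(X)$ is nonzero.
\end{lemma}

\begin{proof}
Suppose that it is zero. Then no nonzero quasi-coherent sheaf on $X$ has trivial direct image under $\rho$. By Lemma \ref{triv}, the right orthogonal of $\Oo_X(1),\dots,\Oo_X(d)$ in $D_{\mathrm{qc}}(X)$ is zero. By the theorem of Ravenel and Neeman \cite[Theorem 2.1.2]{BV}, the perfect complex $\Oo_X$ is then obtained from these line bundles by finitely many shifts, cones and direct summands. So there is a constant $b$ such that
\[
h^\bullet(\Gg)\le b\sum_{j=1}^dh^\bullet(\Gg(-j))
\]
for every coherent sheaf $\Gg$.

We test this on a sequence of the kind used in \cite{Ma}. Let $q=p^r$ and $\Gg=\Fr^r_*\rho^*\Ss_q$. Then $h^i(\Gg(-j))=h^i(\rho_*\Oo_X\otimes\Ss_q(-jq))$. Fix a finite resolution of $\rho_*\Oo_X$ by sums of line bundles. By \eqref{kun} we get $h^\bullet(\Gg(-j))=O(q^{d-1})$ for $1\le j\le d$, whereas $\chi(\Gg)=d!\,(\deg X)\,q^d+O(q^{d-1})$. This is a contradiction for large $q$.
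\end{proof}

\begin{theorem}\label{converse}
Let $X$ be a normal variety of dimension $d$, embedded by a complete linear system. For any choice of $\rho$, the following are equivalent:
\begin{itemize}
\item[(a)] $X$ has minimal degree;
\item[(b)] $\dim\Cliff(X)=(\deg X)^{d+1}$;
\item[(c)] $\Cliff(X)$ is finite-dimensional.
\end{itemize}
They imply the following condition, and in positive characteristic they are equivalent to it:
\begin{itemize}
\item[(d)] the set of isomorphism classes of stable Ulrich sheaves on $X$ is finite and nonempty.
\end{itemize}
\end{theorem}

\begin{proof}
Lemma \ref{dim} gives (a)$\Rightarrow$(b), and (b)$\Rightarrow$(c) is trivial. Theorem \ref{main} gives (a)$\Rightarrow$(d). By Lemma \ref{adj}, to obtain (a) it suffices to prove that $g=0$.

In positive characteristic, (c) implies (d) by Lemma \ref{nonzero}, since a nonzero finite-dimensional algebra has finitely many simple modules and at least one. Moreover, (d) implies $g=0$ by Proposition \ref{infinite}. Neither step uses the completeness of the linear system.

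Finally, assume (c) in characteristic zero. For some $r$, every word of length $r$ in the $z_{ij}$ is a combination of shorter words modulo the defining relations. This is expressed by finitely many identities in the free algebra. Choose a finitely generated subring $\Lambda\subset k$ containing their coefficients and those of the equations of $X$. After localizing $\Lambda$, these equations define a flat family with geometrically integral and normal fibres, on which $\rho$ is defined. A geometric fibre over a closed point has positive characteristic. The same identities show that its Clifford algebra is finite-dimensional, so its sectional genus is $0$. It has the same Hilbert polynomial as $X$, and hence $g=0$.
\end{proof}

\begin{remark}
For smooth surfaces in positive characteristic, the word ``nonempty'' may be omitted from (d), by the existence theorem of \cite{Pi}. In characteristic zero, finiteness alone does not imply minimal degree, because of the surfaces in \cite{An}. By Theorem \ref{converse}, the Clifford algebras of those surfaces are infinite-dimensional, although they have no nonzero finite-dimensional module. Whether (d) implies (a) in characteristic zero is not settled here.
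\end{remark}

\end{document}
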